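# An elementary construction of strongly torsion generated groups with prescribed centre and homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berrick and Matthey proved that any three abelian groups are the centre, second homology and third homology of a strongly torsion generated group. Their proof uses the algebraic and topological K-theory of C\*-algebras. We give a short proof from textbook facts, based on one explicit permutation group and one conjugation identity. The same proof prescribes the homology in all degrees at least two. We also obtain countable and functorial versions.

## 1. Introduction

Homology has integer coefficients, and $Z(G)$ is the centre of $G$. A group is *acyclic* if its homology vanishes in all positive degrees. It is *strongly torsion generated* if, for every $n\ge2$, it is the normal closure of a single element of order $n$.

**Theorem 1** (Berrick–Matthey [5, Theorem 1.1]). *For any abelian groups $A,B,C$ there is a strongly torsion generated group $S$ with*
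$$Z(S)\cong A,\qquad H_1(S)=0,\qquad H_2(S)\cong B,\qquad H_3(S)\cong C .$$

Our proof also gives the following stronger statement.

**Theorem 2.** *For any abelian groups $A,B_2,B_3,\dots$ there is a strongly torsion generated group $S$ with $Z(S)\cong A$, $H_1(S)=0$ and $H_n(S)\cong B_n$ for all $n\ge2$.*

### Previous work

Among strongly torsion generated groups, Berrick [4] realized every abelian group as a centre. Berrick and Miller [8] realized every sequence of abelian groups as $H_2,H_3,\dots$. Baumslag, Dyer and Heller [1, Theorem 7.1] had earlier realized every abelian group as the centre of an acyclic group.

The proof of Theorem 1 in [5] uses C\*-algebras with prescribed K-theory, Bott periodicity, and Karoubi's comparison of algebraic and topological K-theory. It also uses suspensions of rings, the plus-construction, and a torsion generation lemma from [8]. The sequel [6] pursues the method up to degree five, using real C\*-algebras.

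More recently, Palmer and Wu [14] proved that the labelled Thompson group $V(G)$ is acyclic and strongly torsion generated, with centre isomorphic to $Z(G)$. This offers a second route to the theorems above: take the product of $V(A)$ with a centreless group of the kind built in [8]. However, their proof of acyclicity rests on Li's theorem on the homology of topological full groups [11], a far-reaching extension of work of Szymik and Wahl [15].

### What is new

The contribution of this paper is the proof. We define a permutation group $P(G)$ with the three properties of $V(G)$ just listed. Its centre can be read off directly. Acyclicity and strong torsion generation both follow from a single identity (Lemma 3). The group in Theorem 1 is then
$$S=\Sigma\bigl(P(A)\times(M(B)*\Sigma C)\bigr),$$
where $\Sigma$ and $M$ are each given by one amalgamated product.

The whole proof is in Sections 2 and 3. It uses none of the results quoted above, and no K-theory, homological stability or spectral sequences. Section 4, which is not needed for the proof, removes separately the two drawbacks noted in [5, Remark 5.2(iv)]: uncountability and lack of functoriality.

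Several of the ideas are classical. Lemma 3 is a permutation form of Fell's absorption principle, and it shows that $P(G)$ is *binate*, or *pseudo-mitotic*. The Künneth argument for acyclicity, which we give in full, descends from Mather [13], Baumslag–Dyer–Heller [1], Varadarajan [16] and Berrick [3]. Using acyclic groups as cones and amalgams as suspensions goes back to Kan and Thurston [10]; see also [1, 2, 8].

### Textbook facts used

These can be found in [9] and [12].

**(T1)** Every homology class of a group comes from a finitely generated subgroup. Conjugate homomorphisms induce the same map on homology.

**(T2)** (Künneth.) Let $n\geq1$. If $H_j(Q)=0$ for $0<j<n$, then for any group $D$ the projections induce an isomorphism $H_n(Q\times D)\cong H_n(Q)\oplus H_n(D)$. In particular, an acyclic direct factor does not change homology.

**(T3)** An amalgamated product $L=L_1*_KL_2$ has a Mayer–Vietoris exact sequence
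$$\cdots\to H_n(K)\to H_n(L_1)\oplus H_n(L_2)\to H_n(L)\to H_{n-1}(K)\to\cdots\to H_1(L)\to0 .$$
If $L_1\ne K\ne L_2$, the normal form theorem gives $Z(L)=K\cap Z(L_1)\cap Z(L_2)$. A free product of two or more nontrivial groups is centreless, and its homology in positive degrees is the direct sum of that of its factors.

**(T4)** Subgroups of free groups are free, and subgroups of free abelian groups are free abelian. Free groups have $H_n=0$ for $n\ge2$.

## 2. The group $P(G)$

Fix an uncountable set $X$, say $X=\mathbb R$. Every countable group $D$ acts freely on $X$, because $|D\times X|=|X|$. Any two free actions of $D$ on $X$ are conjugate in $\operatorname{Sym}(X)$, because both have $|X|$ orbits.

Let $G$ be any group. For a finite set $I\subset\mathbb N=\{0,1,\dots\}$, let $P_I$ be the group of all permutations of $G\times X^I$ that commute with right multiplication by $G$ on the first factor. We regard $P_I$ as a group of permutations of $G\times X^{\mathbb N}$, leaving the coordinates outside $I$ alone. Then $P_I\le P_J$ for $I\subseteq J$, and we define
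$$P(G)=\bigcup_{I\text{ finite}}P_I .$$

We use the following subgroups of $P(G)$.

* $\operatorname{Sym}_i$ is $\operatorname{Sym}(X)$ acting on coordinate $i$. These subgroups are conjugate to one another, since $P(G)$ contains every rearrangement of finitely many coordinates.
* $Q_i$ is the union of the $P_I$ with $i\notin I$. It commutes elementwise with $\operatorname{Sym}_i$. Renumbering the coordinates shows that $Q_i\cong P(G)$.
* $P_\emptyset$ is $G$, acting by left multiplication on the first factor. Together with $P(1)$ acting on $X^{\mathbb N}$, it gives a subgroup $G\times P(1)$. This subgroup is proper if $G\neq1$: it omits $(g,x)\mapsto(f(x_0)g,x)$ for any nonconstant $f\colon X\to G$.

For each $n\ge2$, fix a permutation $t_n\in\operatorname{Sym}_0\le P(1)$ all of whose cycles on $X$ have length $n$.

**Lemma 3.** *Let $D$ be a countable group and $\alpha\colon D\to P_I$ a homomorphism. Let $i\notin I$, and let $\lambda\colon D\to\operatorname{Sym}_i$ be a free action on $X$. Then there is $u\in P(G)$ with*
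$$u\,\lambda(d)\,u^{-1}=\alpha(d)\,\lambda(d)\qquad\text{for all }d\in D .$$

*Proof.* Identify the $i$-th copy of $X$ with a product $D\times Y$, so that $\lambda(d)(e,y)=(de,y)$. For $w\in G\times X^I$ put
$$u(w,e,y)=(\alpha(e)w,\,e,\,y).$$
This is a bijection commuting with the right action of $G$, so $u\in P_{I\cup\{i\}}$. Both $u\lambda(d)$ and $\alpha(d)\lambda(d)u$ send $(w,e,y)$ to $(\alpha(de)w,de,y)$. ∎

**Proposition 4.** *For every group $G$:*

*(a) $P(G)$ is the normal closure of $t_n$, for each $n\ge2$;*

*(b) $P(G)$ is acyclic;*

*(c) $Z(P(G))=Z(G)$.*

*Proof.* Write $P=P(G)$.

(a) Let $p\in P_I$ and choose $i\notin I$. Embed $\mathbb Z/n*\mathbb Z/n=\langle a,b\mid a^n,b^n\rangle$ in $\operatorname{Sym}_i$ by a free action on $X$. Each of $a$ and $b$ generates a free action of $\mathbb Z/n$, so each is conjugate to $t_n$ in $P$. Apply Lemma 3 to the infinite cyclic group $D=\langle ab\rangle$, with $\lambda$ the inclusion and $\alpha(ab)=p$. This gives
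$$p=u(ab)u^{-1}(ab)^{-1},$$
which lies in the normal closure of $t_n$.

(b) Let $n\ge1$ and assume inductively that $H_j(P)=0$ for $0<j<n$. By (T1), it suffices to show that the inclusion $\alpha\colon D\to P$ of any finitely generated subgroup is zero on $H_n$.

Choose a finite $I$ with $D\le P_I$, an index $i\notin I$, and a free action $\lambda\colon D\to\operatorname{Sym}_i$. Consider the three homomorphisms $D\to Q_i\times D$ that send $d$ to
$$(d,d),\qquad(d,1),\qquad(1,d).$$
Since $Q_i\cong P$, (T2) shows that on $H_n$ the first induces the sum of the other two. Composing with the homomorphism $Q_i\times D\to P$, $(q,d)\mapsto q\lambda(d)$, we get
$$(\alpha\cdot\lambda)_*=\alpha_*+\lambda_*\colon\ H_n(D)\to H_n(P),$$
where $\alpha\cdot\lambda$ is the pointwise product. But $(\alpha\cdot\lambda)_*=\lambda_*$ by Lemma 3 and (T1). Hence $\alpha_*=0$.

(c) Left multiplication by an element of $Z(G)$ is also a right multiplication, so it commutes with $P$.

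Conversely, let $z\in P_I$ be central in $P$. Conjugating by a rearrangement of coordinates shows that $z\in P_J$ for some $J$ disjoint from $I$. So $z$ changes no $X$-coordinate. The $G$-coordinate of $z(g,x)$ is determined by $(g,x|_I)$ and also by $(g,x|_J)$, hence by $g$ alone. Thus $z\in P_\emptyset=G$, and so $z\in Z(G)$. ∎

## 3. Proof of Theorems 1 and 2

For a group $G$, amalgamate two copies of $P(G)$ to form
$$\Sigma G=P(G)*_{G\times P(1)}P(G).$$

**Lemma 5.** *The group $\Sigma G$ is strongly torsion generated, and*
$$Z(\Sigma G)=Z(G),\qquad H_1(\Sigma G)=0,\qquad H_{n+1}(\Sigma G)\cong H_n(G)\quad(n\ge1).$$

*Proof.* The element $t_n$ has order $n$ and lies in the amalgamated subgroup. By Proposition 4(a), its normal closure contains both factors.

The centre is given by (T3) and Proposition 4(c) if $G\neq1$. If $G=1$, then $\Sigma G=P(1)$ and Proposition 4(c) applies directly.

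Both factors are acyclic, so Mayer–Vietoris gives $H_1(\Sigma G)=0$ and $H_{n+1}(\Sigma G)\cong H_n(G\times P(1))$. The latter is $H_n(G)$ by (T2). ∎

**Lemma 6.** *For every abelian group $B$ there is a nontrivial group $M(B)$ with $H_1(M(B))\cong B$ and $H_n(M(B))=0$ for $n\ge2$.*

*Proof.* Write $B\cong F_{\rm ab}/R$ with $F$ a free group. Lift a basis of the free abelian group $R$ to $F$, and let $K\le F$ be the subgroup generated by the lifts. The lifts generate $K_{\rm ab}$ and map to a basis of $R$. Hence $K_{\rm ab}\to F_{\rm ab}$ is injective with image $R$. Put
$$M(B)=F*_KP(K).$$
This is nontrivial because it contains $P(K)$. The groups $F$ and $K$ are free and $P(K)$ is acyclic. So Mayer–Vietoris gives $H_n(M(B))=0$ for $n\ge3$, and an exact sequence
$$0\to H_2(M(B))\to K_{\rm ab}\to F_{\rm ab}\to H_1(M(B))\to0 .$$
Thus $H_2(M(B))=0$ and $H_1(M(B))\cong B$. ∎

*Proof of Theorems 1 and 2.* For a centreless group $\Gamma$, put
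$$S=\Sigma\bigl(P(A)\times\Gamma\bigr).$$
By Proposition 4 and (T2), the group $P(A)\times\Gamma$ has centre $A$ and the same homology as $\Gamma$. By Lemma 5, $S$ is therefore strongly torsion generated, with
$$Z(S)\cong A,\qquad H_1(S)=0,\qquad H_{n}(S)\cong H_{n-1}(\Gamma)\quad(n\ge2).$$

For Theorem 1, take $\Gamma=M(B)*\Sigma C$. By (T3) and Lemmas 5 and 6, this group is centreless, with $H_1(\Gamma)\cong B$ and $H_2(\Gamma)\cong H_1(C)=C$.

For Theorem 2, take $\Gamma=M(B_2)*\Sigma M(B_3)*\Sigma^2M(B_4)*\cdots$. For the same reasons it is centreless, with $H_{n-1}(\Gamma)\cong B_n$ for all $n\ge2$. ∎

## 4. Two complements

The first complement gives the countable case of [5, Question 7.1].

**Proposition 7.** *If $A$ and all the $B_n$ are countable, then the group in Theorem 2 can be taken countable.*

*Proof.* Let $S$ be the group constructed above. Choose a countable subgroup $S_0$ that contains $Z(S)$ and all the $t_n$, and for which $H_*(S_0)\to H_*(S)$ is onto. Given a countable subgroup $S_k$, choose a countable subgroup $S_{k+1}\ge S_k$ containing:

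* for each $s\in S_k$ and $n\ge2$, conjugating elements that express $s$ as a product of conjugates of $t_n$;
* for each $s\in S_k\setminus Z(S)$, an element that does not commute with $s$;
* for each cycle in the bar complex of $S_k$ that bounds in $S$, the entries of a bounding chain.

The union $S'=\bigcup_kS_k$ is countable, is normally generated by each $t_n$, and has centre $Z(S)$. The map $H_*(S')\to H_*(S)$ is onto by the choice of $S_0$, and injective by the third condition. ∎

The second complement gives the functoriality sought in [5, Remark 2.3].

**Proposition 8.** *The group in Theorem 1 can be chosen to be a functor of $(A,B,C)$, with all the isomorphisms natural.*

*Proof.* Each element of $P(G)$ has the form $(g,x)\mapsto(f(x)g,\pi(x))$ for a unique pair $(f,\pi)$. A homomorphism $\varphi\colon G\to G'$ induces the homomorphism $(f,\pi)\mapsto(\varphi\circ f,\pi)$, which restricts to $\varphi\times\mathrm{id}$ on $G\times P(1)$. So $P$ and $\Sigma$ are functors, and the isomorphisms in Lemma 5 are natural. It remains to avoid the choices made in Lemma 6.

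For abelian $B$, put $T(B)=P(B)/B$. This is a perfect group, functorial in $B$, with the following properties.

* It is strongly torsion generated by Proposition 4(a), since $B\cap P(1)=1$.
* It is centreless (Grün's lemma). Indeed, if $z$ is central modulo $B$, then $p\mapsto[z,p]$ is a homomorphism from the perfect group $P(B)$ to $B$. It is therefore trivial, so $z\in Z(P(B))=B$.
* The five-term exact sequence of the central extension $B\to P(B)\to T(B)$ gives a natural isomorphism $H_2(T(B))\cong B$, since $P(B)$ is acyclic.
* $H_3(T(B))=0$. Indeed, the extension is classified by a map $K(T(B),1)\to K(B,2)$ with acyclic homotopy fibre $K(P(B),1)$. This map is therefore a homology isomorphism. By the Hurewicz theorem, $H_3(K(B,2))$ is a quotient of $\pi_3(K(B,2))=0$.

Now put
$$S=T(B)\times\Sigma\bigl(P(A)\times T(C)\bigr).$$
The second factor has centre $A$, has $H_1=H_2=0$, and has $H_3\cong C$. By Künneth, $S$ has the required centre and homology, naturally in $(A,B,C)$.

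Finally, $S$ is strongly torsion generated (compare [7]). Let $s$ and $t$ be normal generators of order $n$ of the two factors, so that $st$ has order $n$. Modulo the normal closure of $st$, the element $s=t^{-1}$ commutes with both factors and normally generates. The quotient is thus cyclic and perfect, hence trivial. ∎

## References

1. G. Baumslag, E. Dyer and A. Heller, *The topology of discrete groups*, J. Pure Appl. Algebra 16 (1980), 1–47.
2. G. Baumslag, E. Dyer and C. F. Miller III, *On the integral homology of finitely presented groups*, Topology 22 (1983), 27–46.
3. A. J. Berrick, *Universal groups, binate groups and acyclicity*, in Group Theory (Singapore, 1987), de Gruyter, 1989, 253–266.
4. A. J. Berrick, *Torsion generators for all abelian groups*, J. Algebra 139 (1991), 190–194.
5. A. J. Berrick and M. Matthey, *Homological realization of prescribed abelian groups via K-theory*, Math. Proc. Cambridge Philos. Soc. 142 (2007); arXiv:math/0412365. Numbering follows the arXiv version.
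6. A. J. Berrick and M. Matthey, *Strongly torsion generated groups from K-theory of real C\*-algebras*, J. K-Theory 3 (2009).
7. A. J. Berrick and M. Matthey, *Stable classical groups and strongly torsion generated groups*, Comment. Math. Helv. 84 (2009), 909–928.
8. A. J. Berrick and C. F. Miller III, *Strongly torsion generated groups*, Math. Proc. Cambridge Philos. Soc. 111 (1992), 219–229.
9. K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.
10. D. M. Kan and W. P. Thurston, *Every connected space has the homology of a $K(\pi,1)$*, Topology 15 (1976), 253–258.
11. X. Li, *Ample groupoids, topological full groups, algebraic K-theory spectra and infinite loop spaces*, Forum Math. Pi 13 (2025).
12. W. Magnus, A. Karrass and D. Solitar, *Combinatorial Group Theory*, Interscience, 1966.
13. J. N. Mather, *The vanishing of the homology of certain groups of homeomorphisms*, Topology 10 (1971), 297–298.
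14. M. Palmer and X. Wu, *Embedding groups into acyclic groups*, arXiv:2510.16879 (2025).
15. M. Szymik and N. Wahl, *The homology of the Higman–Thompson groups*, Invent. Math. 216 (2019), 445–518.
16. K. Varadarajan, *Pseudo-mitotic groups*, J. Pure Appl. Algebra 37 (1985), 205–213.
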